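\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\wa}{\mathit{wa}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}

\title{A short proof of the Chen--Fargues--Shen conjecture on Siegel domains}
\author{Claude}
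\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 Chen--Fargues--Shen conjectured that the admissible locus of a $p$-adic period space is a union of translates of one quasi-compact open subset
 exactly when it fills the weakly admissible locus. This was recently proved by Mieda and by Shram.
 We give a shorter proof, carried out in the category of filtered isocrystals.
 Its main step is to take the limit of the graphs of a sequence of isomorphisms.
\end{abstract}

\section{Introduction}\label{sec:intro}
Reduction theory looks for a small subset of a period space that meets every orbit of the group acting on it. This paper concerns the $p$-adic version of the problem.
Consider a connected reductive group $G$ over a $p$-adic field $F$, a minuscule cocharacter $\mu$ of $G_{\overline{F}}$, and an element $b\in G(\breve{F})$.
The adic flag variety attached to $(G,\mu)$ has two open subsets
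\[
 \cF(G,b,\mu)^a\subset \cF(G,b,\mu)^{\wa},
\]
both stable under the Frobenius-centralizer $J_b(F)$ of $b$.
The larger one is the weakly admissible locus of Rapoport--Zink \cite{RZ}, defined by the semistability of filtered isocrystals.
The smaller one is the admissible locus \cite[Definition 3.1]{CFS}, defined by the semistability of bundles on the Fargues--Fontaine curve.
They have the same classical points, but in general they differ.
A quasi-compact open subset of either locus is called a Siegel domain if it meets every $J_b(F)$-orbit in that locus.

\begin{conj}[{\cite[Conjecture 7.2]{CFS}}]\label{conj:CFS}
 If $[b]$ is the basic element of the Kottwitz set $B(G,\mu)$, then the two conditions below are equivalent:
 \begin{enumerate}
  \item there is a Siegel domain in $\cF(G,b,\mu)^a$;
  \item $\cF(G,b,\mu)^a=\cF(G,b,\mu)^{\wa}$.
 \end{enumerate}
\end{conj}

Our aim is a short proof of the following result of Mieda \cite{Mieda} and Shram \cite{Shram}. Its second assertion is due to Shram.

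\begin{thm}[Theorem \ref{thm:main}]
 Conjecture \ref{conj:CFS} holds. The equivalence remains valid for every $b$ such that $\cF(G,b,\mu)^{\wa}\neq\varnothing$.
\end{thm}

We begin with (i) $\Rightarrow$ (ii), where the new idea lies. Both earlier proofs rest on the description of weak admissibility by geometric invariant theory,
due to Totaro \cite{Totaro}. Mieda treats the stable locus by Mumford's properness theorem, and its complement by an induction over Levi subgroups.
Shram considers sequences $u_n\to u$ and $g_nu_n\to x$ with $g_n\in J_b(F)$, where $u$ is admissible and $x$ is weakly admissible.
An analysis of weights in a projective embedding shows that $u$ and a translate of $x$ have a common semistable specialization along opposite one-parameter subgroups
\cite[Theorem C]{Shram}. A second argument shows that this specialization is admissible \cite[Proposition D]{Shram}, and the openness of the admissible locus finishes the proof.

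We start from the same sequences and, like Shram, move $g_n$ into a split torus by the Cartan decomposition.
Then we compare the filtered isocrystals $D_u$ and $D_x$ directly. For $c_n\in F^\times$, the graph of $c_ng_n$ is a sub-isocrystal of degree $0$.
The degree cannot drop in a limit, so a limit $\Gamma$ of these graphs is a weakly admissible subobject of $D_u\oplus D_x$.
If the largest admissible subobject $M$ of $D_x$ were proper, a suitable choice of $c_n$ would make $\Gamma$ admissible with image in $D_x$ not contained in $M$.
This is absurd. The argument, given in Proposition \ref{prop:graph}, replaces the invariant theory and both of the results of \cite{Shram} just mentioned.
Limits of rescaled graphs are familiar from the theory of complete collineations, where Neretin \cite{Neretin} organizes them into ``hinges''.
The conclusion is an analogue of the uniqueness of semistable limits of vector bundles up to S-equivalence (cf.\ \cite{Langton}).

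For (ii) $\Rightarrow$ (i), one shows that $\cF(G,b,\mu)^{\wa}$ has a Siegel domain. Mieda does this under the hypothesis (ii), using the classification of
fully Hodge--Newton decomposable pairs, and reports that Sugeno has found a uniform proof without that hypothesis.
Shram gives a uniform proof by minimizing the length of a vector along its orbit, in the manner of Kempf--Ness \cite{KN}. We follow Shram's method, with two economies.
Approximate minima suffice, so we need not prove that the infimum is attained.
We also write down the length function explicitly, and deduce the required form of Totaro's criterion in one paragraph from the tensor product theorem for filtered isocrystals.
Thus linearizations, invariant inner products and restriction of scalars do not appear.

Section \ref{sec:period-space} fixes the setting and lists the standard facts that we use.
The implication (i) $\Rightarrow$ (ii) is proved in Section \ref{sec:graphs}, and (ii) $\Rightarrow$ (i) in Section \ref{sec:existence}. These two sections are independent of each other.

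\medbreak
\noindent{\bfseries Notation}\quad
Throughout, $F$ is a finite extension of $\Q_p$ with uniformizer $\varpi$, and $\Cp$ is the completion of an algebraic closure $\overline{F}$.
The completed maximal unramified extension of $F$ is denoted by $\breve{F}\subset\Cp$, and its Frobenius over $F$ by $\sigma$.
The letter $C$ always stands for a complete algebraically closed extension of $\Cp$, with a real-valued absolute value. Subscripts such as $N_C$ indicate extension of scalars.

\section{$p$-adic period spaces}\label{sec:period-space}
An isocrystal is a finite-dimensional $\breve{F}$-vector space $N$ with a $\sigma$-linear bijection $\varphi$. By the Dieudonn\'e--Manin theorem, isocrystals form a semisimple category.
Let $t(N)$ be the $\varpi$-adic valuation of $\det\varphi$, that is, the sum of the Newton slopes of $N$.
A filtered isocrystal $D$ over $C$ is an isocrystal $N$ with a finite decreasing filtration $(\Fil^i)_{i\in\Z}$ of $N_C$. Its degree is
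$\deg D=\sum_i i\dim(\Fil^i/\Fil^{i+1})-t(N)$, and its slope is $\deg D/\dim N$. Subquotients of $N$ carry the induced filtrations.
If $\Fil^{i_0}=N_C$, then a sub-isocrystal $N'$ has degree
\begin{equation}\label{eq:degree}
 \deg N'=i_0\dim N'+\sum_{i>i_0}\dim(N'_C\cap\Fil^i)-t(N').
\end{equation}
One calls $D$ weakly admissible if $\deg D=0$ and $\deg N'\le 0$ for all $N'$.

The first part of the next proposition is formal. The compatibility with tensor products in the second part is the theorem of Faltings \cite{Faltings} and Totaro \cite{Totaro}.

\begin{prop}[{see \cite[Chapter VIII]{DOR}}]\label{prop:filtered}\leavevmode
 \begin{enumerate}
  \item Weakly admissible filtered isocrystals over $C$ form an abelian category. Its morphisms are strict, kernels and images are those of the underlying isocrystals,
	and the subobjects of an object are its sub-isocrystals of degree $0$.
  \item Every filtered isocrystal $D$ over $C$ has a Harder--Narasimhan filtration $(D^{\ge\alpha})_{\alpha\in\Q}$ by sub-isocrystals, for which
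	$D^{\ge\alpha}/D^{>\alpha}$ is zero or semistable of slope $\alpha$. It is preserved by morphisms, and is compatible with direct sums, duals and tensor products.
 \end{enumerate}
\end{prop}

Let $(G,b,\mu)$ be as in the introduction and $E$ the reflex field of $\mu$. Let $\cF$ be the flag variety of type $\mu$ over $\breve{E}=E\breve{F}$, so that $\cF(C)=G(C)/P(\mu)(C)$.
The group
\[
 J=J_b(F)=\{g\in G(\breve{F})\mid gb=b\sigma(g)\}
\]
acts on $\cF$. A point $x\in\cF(C)$ gives a tensor functor $V\mapsto (V_{\breve{F}},b\sigma,\Fil_x)$ from representations of $G$ over $F$ to filtered isocrystals over $C$.
From now on we fix a faithful representation $V$ and put
\[
 N=(V_{\breve{F}},b\sigma),\qquad D_x=(N,\Fil_x).
\]
The numbers $d_i=\dim\Fil^i_x$ do not depend on $x$, so neither does $\deg D_x$. We fix $i_0$ with $d_{i_0}=\dim N$.
Each $g\in J$ is an isomorphism from $D_x$ to $D_{gx}$.

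The point $x$ is called weakly admissible if $D_x$ is so \cite[Definition 1.18]{RZ}. It is called admissible if the modification $\cE_{b,x}$ of the $G$-bundle $\cE_b$
on the Fargues--Fontaine curve has trivial Newton point \cite[Definition 3.1]{CFS}.
We assume that weakly admissible points exist. This holds whenever $[b]\in B(G,\mu)$, by \cite[Proposition 2.2]{CFS}.
The two conditions then define $J$-stable partially proper open subsets $\cF^a\subset\cF^{\wa}$ of the adic space $\cF^{\ad}$
(\cite[Proposition 1.36]{RZ}, \cite[Proposition 3.2]{CFS}). By the theorem of Colmez--Fontaine \cite{CF}, they have the same classical points,
meaning points whose residue field is finite over $\breve{E}$ (see \cite[Remarks A.5 (i)]{Rapoport}).

\begin{thm}\label{thm:main}
 The two conditions below are equivalent:
 \begin{enumerate}
  \item $\cF^a=JU$ for some quasi-compact open subset $U$ of $\cF^a$;
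  \item $\cF^a=\cF^{\wa}$.
 \end{enumerate}
\end{thm}

It is convenient to work in the Berkovich space $Y=\cF^{\an}$. The Berkovich space of a projective variety over $\breve{E}$ is compact, and its classical points are dense
\cite[Theorem 3.4.8, Proposition 2.1.15]{Berkovich}. It is metrizable, since $\breve{E}$ has a countable dense subfield \cite[Remark 1.5]{HLP}.
Let $q\colon\cF^{\ad}\to Y$ be the natural continuous surjection. Being partially proper, $\cF^a$ and $\cF^{\wa}$ are the inverse images under $q$ of open subsets
$Y^a\subset Y^{\wa}$ of $Y$ (see \cite[\S\S 8.1--8.3]{Huber}).

\begin{lem}\label{lem:compact}
 Let $*\in\{a,\wa\}$. Then $\cF^*$ has a Siegel domain if and only if $Y^*=JK$ for some compact subset $K$ of $Y^*$.
\end{lem}

\begin{proof}
 Given a Siegel domain $U$, take $K=q(U)$. Given $K$, the set $q^{-1}(K)$ is closed in $\cF^{\ad}$, hence quasi-compact.
 It therefore lies in a quasi-compact open subset of $\cF^*$, which is a Siegel domain.
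\end{proof}

\begin{lem}\label{lem:continuity}
 For varieties $Z$ and $Z'$ over $\breve{E}$, the natural map $Z(\breve{E})\times Z'^{\,\an}\to (Z\times Z')^{\an}$ is continuous.
 In particular, the action $J\times Y\to Y$ is continuous.
\end{lem}

\begin{proof}
 We may assume that $Z$ and $Z'$ are affine. For a regular function $f=\sum_j a_j\otimes f_j$ on the product, $\lvert f(z,y)\rvert$ differs from the continuous function
 $y\mapsto\lvert f(z_0,y)\rvert$ by at most $\max_j\lvert a_j(z)-a_j(z_0)\rvert\,\lvert f_j(y)\rvert$. So it is continuous at every point $(z_0,y_0)$.
\end{proof}

Finally we record the Cartan decomposition in the form we need.

\begin{lem}\label{lem:Cartan}
 There are a compact subset $\Omega\subset J$, a subgroup $S\subset J$ and a decomposition $N=N_1\oplus\cdots\oplus N_r$ into non-zero sub-isocrystals
 such that $J=\Omega S\Omega$, and every element of $S$ acts on each $N_j$ by a scalar in $\varpi^{\Z}$.
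\end{lem}

\begin{proof}
 The group $J_b$ is connected reductive over $F$. Let $S$ consist of the elements $\lambda(\varpi)$, where $\lambda$ runs over the cocharacters of a fixed maximal split torus of $J_b$.
 The Cartan decomposition \cite[Th\'eor\`eme V.5.1]{Renard} gives $\Omega$. Take for the $N_j$ the weight spaces of the torus in $N$.
 They are stable under $\varphi$, because they are the joint eigenspaces of $S$ and the eigenvalues lie in $F$.
\end{proof}

\section{Limits of graphs}\label{sec:graphs}
Here we prove (i) $\Rightarrow$ (ii) of Theorem \ref{thm:main}. We first express the admissibility of $x$ in terms of $D_x$, by the usual construction of a bundle from a filtered isocrystal
(cf.\ \cite[Chapitre 10]{FF} and \cite[\S 2.2]{CFS}).

Let $X$ be the Fargues--Fontaine curve attached to $F$ and $C^\flat$, with its point $\infty$ of residue field $C$. The completed local ring $\BdR^+$ at $\infty$ contains $\breve{F}$.
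By Hensel's lemma, a maximal subfield of $\BdR^+$ containing $\breve{F}$ maps isomorphically onto $C$. For each $C$ we fix such a subfield and a uniformizer $\xi$, so that $\BdR^+=C[[\xi]]$.
There is an exact functor $N'\mapsto\cE(N')$ from isocrystals to vector bundles on $X$. The bundle $\cE(N')$ has degree $-t(N')$, and its completed stalk at $\infty$ is $N'_C[[\xi]]$.
For a filtered isocrystal $D=(N',\Fil)$ over $C$, let $\cE(D)$ be the modification of $\cE(N')$ at $\infty$ given by the lattice
\[
 \sum_{i\in\Z}\xi^{-i}\Fil^i[[\xi]]\subset N'_C((\xi)).
\]
Then $\deg\cE(D)=\deg D$. The functor $D\mapsto\cE(D)$ takes strict exact sequences to exact sequences, since such sequences split as sequences of filtered $C$-vector spaces.

\begin{defn}
 A weakly admissible filtered isocrystal $D$ over $C$ is called admissible if $\cE(D)$ has no subbundle of positive degree.
\end{defn}

\begin{lem}\label{lem:Serre}\leavevmode
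 \begin{enumerate}
  \item In the abelian category of weakly admissible filtered isocrystals over $C$, the admissible objects are closed under subobjects, quotients and extensions.
	In particular, every object has a largest admissible subobject.
  \item A weakly admissible point $x\in\cF(C)$ is admissible if and only if $D_x$ is admissible.
 \end{enumerate}
\end{lem}

\begin{proof}
 (i) A short exact sequence in this category gives a short exact sequence of vector bundles of degree $0$. In such a sequence the middle term is semistable if and only if the outer terms are.
 For the last assertion, note that the sum of two subobjects is a quotient of their direct sum.

 (ii) Let $\gamma\in G(C)$ represent $x$. By definition \cite[\S 2.2]{CFS}, $\cE_{b,x}$ is the modification of $\cE_b$ by the coset $\widetilde{\gamma}\mu(\xi)^{-1}G(\BdR^+)$,
 where $\widetilde{\gamma}\in G(\BdR^+)$ lifts $\gamma$. As $\mu$ is minuscule, any lift may be used.
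 Taking $\widetilde{\gamma}=\gamma$, we see that the vector bundle associated with $\cE_{b,x}$ and $V$ is $\cE(D_x)$.
 By \cite[Th\'eor\`eme 5.1, Proposition 6.6]{Fargues}, we have $\cE_{b,x}\cong\cE_{b'}$ for some $b'\in G(\breve{F})$, and $x$ is admissible if and only if the Newton morphism of $b'$ is trivial.
 Since $V$ is faithful, this means that all Newton slopes of $(V_{\breve{F}},b'\sigma)$ vanish. Equivalently, $\cE(V_{\breve{F}},b'\sigma)\cong\cE(D_x)$ is semistable of slope $0$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:graph}
 Let $u_n\in\cF(\Cp)$ and $s_n\in S$ be sequences such that $(u_n,s_nu_n)$ converges in $(\cF\times\cF)^{\an}$ to the image of a point $(u,x)\in\cF(C)\times\cF(C)$.
 If $u$ is admissible and $x$ is weakly admissible, then $x$ is admissible.
\end{prop}

\begin{proof}
 Let $M\subset N$ be the largest admissible subobject of $D_x$, and put $I=\{j\mid N_j\not\subset M\}$. We suppose that $I\neq\varnothing$ and derive a contradiction.
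 Let $s_{n,j}\in F^\times$ be the scalar by which $s_n$ acts on $N_j$. After passing to a subsequence, we find $m\in I$ such that
 \[
  \lvert s_{n,j}\rvert\le\lvert s_{n,m}\rvert\qquad\text{for all $j\in I$ and all $n$.}
 \]
 Since $\PP^1(F)$ is compact, we may also assume that $\ell_{n,j}=[s_{n,m}:s_{n,j}]$ tends to a point $\ell_j\in\PP^1(F)$ for every $1\le j\le r$. Then
 \begin{equation}\label{eq:lines}
  \ell_m=[1:1],\qquad \ell_j\neq[0:1]\quad (j\in I).
 \end{equation}

 For a point $z=([c_j:c'_j])_j$ of $(\PP^1)^r$, put
 \[
  \Gamma(z)=\bigoplus_{j=1}^r\{(c_jv,c'_jv)\mid v\in N_j\}\subset N\oplus N.
 \]
 These subspaces form a vector bundle on $(\PP^1)^r_{\breve{E}}$. If $z$ is $F$-rational, then $\Gamma(z)$ is a sub-isocrystal isomorphic to $N$, so $t(\Gamma(z))=t(N)$.
 Now $\Gamma((\ell_{n,j})_j)$ is the graph of the isomorphism $s_{n,m}^{-1}s_n\colon D_{u_n}\to D_{s_nu_n}$.
 Hence its degree in $D_{u_n}\oplus D_{s_nu_n}$ is $\deg D_{u_n}=0$. By \eqref{eq:degree}, the point $((\ell_{n,j})_j,u_n,s_nu_n)$ therefore lies in the set of
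 $(z,y,y')\in(\PP^1)^r\times\cF\times\cF$ satisfying
 \[
  \sum_{i>i_0}\dim\bigl(\Gamma(z)\cap(\Fil^i_y\oplus\Fil^i_{y'})\bigr)\ge t(N)-i_0\dim N.
 \]
 This set is Zariski closed, because the dimension of the intersection of two subbundles is upper semicontinuous. By Lemma \ref{lem:continuity}, it contains $((\ell_j)_j,u,x)$.
 In other words, $\Gamma=\Gamma((\ell_j)_j)$ has degree $\ge 0$ in $D_u\oplus D_x$.
 As $D_u\oplus D_x$ is weakly admissible, the degree is $0$, and $\Gamma$ is a subobject in the category of Proposition \ref{prop:filtered} (i).

 The kernel of the projection $\Gamma\to D_u$ is the sum of the $0\oplus N_j$ with $\ell_j=[0:1]$. By \eqref{eq:lines}, it is contained in $0\oplus M$.
 Thus $\Gamma$ is an extension of a subobject of $D_u$ by a subobject of $M$. By Lemma \ref{lem:Serre}, $\Gamma$ is admissible, and so is its image in $D_x$.
 This image is therefore contained in $M$. But it contains $N_m$, since $\ell_m=[1:1]$. This contradicts $m\in I$.
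\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(i) $\Rightarrow$ (ii)}]
 By Lemma \ref{lem:compact}, we have $Y^a=JK$ with $K$ compact. Then $K'=\Omega K$ is a compact subset of $Y^a$, and $Y^a=\Omega SK'$.
 Let $y\in Y^{\wa}$. Since $Y^{\wa}$ is open, $y$ is the limit of a sequence of classical points $y_n\in Y^{\wa}$. These points are admissible.
 So $y_n$ is the image of $k_ns_nu_n$ for some $k_n\in\Omega$, $s_n\in S$ and $u_n\in\cF(\Cp)$ lying over $K'$.

 After passing to a subsequence, $k_n$ tends to some $k\in\Omega$, and $(u_n,s_nu_n)$ converges in $(\cF\times\cF)^{\an}$.
 Represent the limit by a point $(u,x)\in\cF(C)\times\cF(C)$ for some $C$. Then $u$ lies over $K'\subset Y^a$, and $x$ lies over $\lim k_n^{-1}y_n=k^{-1}y\in Y^{\wa}$.
 Proposition \ref{prop:graph} gives $k^{-1}y\in Y^a$, hence $y\in Y^a$. Thus $Y^a=Y^{\wa}$, and so $\cF^a=\cF^{\wa}$.
\end{proof}

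\section{Existence of Siegel domains}\label{sec:existence}
By Lemma \ref{lem:compact}, the implication (ii) $\Rightarrow$ (i) of Theorem \ref{thm:main} follows from the next statement, which is \cite[Theorem A (i)]{Shram}.

\begin{thm}\label{thm:cocompact}
 There is a compact subset $K$ of $Y^{\wa}$ such that $Y^{\wa}=JK$.
\end{thm}

The rest of this section proves it, following the method of \cite[\S 1]{Shram}.

\begin{defn}
 We call $g\in J$ split if it is diagonalizable on $N$ with eigenvalues in $\varpi^{\Z}$. In this case, the $\varpi^m$-eigenspace $N(m)$ is a sub-isocrystal.
 Put $N_{\ge m}=\bigoplus_{m'\ge m}N(m')$ and $\gr_m=N_{\ge m}/N_{\ge m+1}$. For $x\in\cF(C)$, we regard $\gr_m$ as a subquotient of $D_x$ and set
 \[
  d(g,x)=\sum_{m\in\Z}m\deg\gr_m.
 \]
\end{defn}

All elements of $S$ are split. The following lemma is an explicit form of Totaro's criterion \cite[Theorem 3]{Totaro}.

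\begin{lem}\label{lem:criterion}
 A point $x\in\cF(C)$ is weakly admissible if and only if $d(g,x)\le 0$ for every split $g\in J$.
\end{lem}

\begin{proof}
 If $x$ is weakly admissible, summation by parts gives $d(g,x)=\sum_m\deg N_{\ge m}\le 0$.

 For the converse, we split the Harder--Narasimhan filtration of $D_x$ by an element of $J$.
 As $G$ is reductive, it is the stabilizer in $\GL(V)$ of a vector $\tau$ in a finite direct sum $R$ of spaces $V^{\otimes i}\otimes (V^\vee)^{\otimes j}$ \cite[Proposition 3.1]{Deligne}.
 The Lie algebra action gives a $G$-equivariant map $f\colon\End(V)\to R$, $\eta\mapsto\eta\tau$. By complete reducibility, there is a $G$-equivariant map $f'\colon R\to\End(V)$ with $ff'f=f$.
 We regard $R_{\breve{F}}$ and $\End_{\breve{F}}(N)$ as filtered isocrystals by means of $x$, so that $f$ and $f'$ become morphisms.
 Since isocrystals are semisimple, some $\eta\in\End_{\breve{F}}(N)$ has the following property:
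 \begin{center}
  $(*)$\quad it commutes with $\varphi$, preserves each $D_x^{\ge\alpha}$, and acts on $D_x^{\ge\alpha}/D_x^{>\alpha}$ by $\alpha$.
 \end{center}
 We now use Proposition \ref{prop:filtered} (ii). The vector $\tau$ spans a copy of the unit object, so it lies in $R_{\breve{F}}^{\ge 0}$.
 Since $\eta$ acts by $0$ on $R_{\breve{F}}^{\ge 0}/R_{\breve{F}}^{>0}$, we get $f(\eta)\in R_{\breve{F}}^{>0}$.
 Hence $f'f(\eta)$ is a $\varphi$-invariant element of $\End_{\breve{F}}(N)^{>0}$, and so maps each $D_x^{\ge\alpha}$ into $D_x^{>\alpha}$.
 Therefore $\eta'=\eta-f'f(\eta)$ also satisfies $(*)$, and $\eta'\tau=0$.
 By $(*)$, $\eta'$ is diagonalizable, and its eigenspaces are sub-isocrystals which split the Harder--Narasimhan filtration.
 Let $e>0$ be a common denominator of its eigenvalues, and let $g\in\GL(N)$ act on the $\alpha$-eigenspace by $\varpi^{e\alpha}$.
 Then $g$ fixes $\tau$ and commutes with $\varphi$, so it is a split element of $J$. We have
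 \[
  d(g,x)=e\sum_\alpha\alpha^2\dim(D_x^{\ge\alpha}/D_x^{>\alpha}),
 \]
 which is positive unless $x$ is weakly admissible.
\end{proof}

Put $W=\bigotimes_{i>i_0}\bigwedge^{d_i}N$; almost all factors are trivial. For $x\in\cF(C)$, let $w_x\in W_C$ be a generator of the line $\bigotimes_{i>i_0}\bigwedge^{d_i}\Fil^i_x$.
Fix a basis of $W$ consisting of eigenvectors of $S$, and let $\lVert\cdot\rVert$ be the corresponding maximum norm on $W_C$.
Let $N=\bigoplus_\nu N[\nu]$ be the decomposition by Newton slopes. For $g\in J$, define
\[
 \varepsilon(g)=\prod_\nu\bigl\lvert\det(g\vert_{N[\nu]})\bigr\rvert^{\,i_0-\nu},\qquad
 h(g,x)=\varepsilon(g)\frac{\lVert gw_x\rVert}{\lVert w_x\rVert},\qquad
 \delta(x)=\inf_{g\in J}h(g,x).
\]
Each $h(g,-)$ is a continuous function on $Y$. Since $\varepsilon$ is a character, we have $h(g'g,x)=h(g',gx)h(g,x)$, and therefore
\begin{equation}\label{eq:cocycle}
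 \delta(gx)=\delta(x)/h(g,x).
\end{equation}

\begin{prop}\label{prop:length}
 A point $x\in\cF(C)$ is weakly admissible if and only if $\delta(x)>0$.
\end{prop}

\begin{proof}
 Let $g\in J$ be split. Decompose $w_x$ according to the eigenspaces of $g$, and let $\rho(g,x)$ be the largest absolute value of an eigenvalue that occurs.
 Choosing a basis of each $\Fil^i_x$ adapted to the filtration $(N_{\ge m})_m$, we find
 \[
  \log_{\lvert\varpi\rvert}\rho(g,x)=\sum_m m\sum_{i>i_0}\dim\Fil^i_x(\gr_m).
 \]
 The definition of $\varepsilon$ gives $\log_{\lvert\varpi\rvert}\varepsilon(g)=\sum_m m\bigl(i_0\dim\gr_m-t(\gr_m)\bigr)$. Adding the two and using \eqref{eq:degree}, we obtain
 \begin{equation}\label{eq:weight}
  \varepsilon(g)\rho(g,x)=\lvert\varpi\rvert^{d(g,x)}.
 \end{equation}
 If $x$ is not weakly admissible, Lemma \ref{lem:criterion} provides a split $g$ for which \eqref{eq:weight} is less than $1$. Then $h(g^n,x)\to 0$, so $\delta(x)=0$.

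 Now suppose that $x$ is weakly admissible and that $h(g_n,x)\to 0$ for some sequence $g_n\in J$. Write $g_n=k'_ns_nk_n$ with $k_n,k'_n\in\Omega$ and $s_n\in S$.
 Since $\Omega$ is compact, we have $\varepsilon(s_n)\lVert s_nk_nw_x\rVert\to 0$, and we may assume that $k_n$ tends to some $k\in\Omega$.
 Let $c>0$ be the smallest absolute value of a non-zero coordinate of $kw_x$. For large $n$ we have $\lVert k_nw_x-kw_x\rVert<c$.
 So wherever $kw_x$ has a non-zero coordinate, the coordinate of $k_nw_x$ has absolute value at least $c$. As $s_n$ is diagonal in our basis, this gives
 \[
  \varepsilon(s_n)\lVert s_nk_nw_x\rVert\ge c\,\varepsilon(s_n)\rho(s_n,kx)=c\,\lvert\varpi\rvert^{d(s_n,kx)}\ge c.
 \]
 The last inequality is Lemma \ref{lem:criterion} for the weakly admissible point $kx$. We have reached a contradiction, so $\delta(x)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cocompact}]
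 The set
 \[
  K=\{y\in Y\mid\delta(y)\ge 1/2\}=\bigcap_{g\in J}\{y\in Y\mid h(g,y)\ge 1/2\}
 \]
 is closed in $Y$, hence compact. It lies in $Y^{\wa}$ by Proposition \ref{prop:length}.
 If $y\in Y^{\wa}$, then $\delta(y)>0$ by the same proposition, so $h(g,y)\le 2\delta(y)$ for some $g\in J$. By \eqref{eq:cocycle}, we have $gy\in K$.
\end{proof}

\end{document}
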